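\documentclass[prd,onecolumn,nofootinbib]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Null Geodesics and their Stability in Static and Rotating Black Holes\\ of the Full Horndeski Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study photons around stationary and axisymmetric black holes of the full Horndeski theory, with arbitrary coupling functions, a scalar field that shares the symmetries of the metric, and flat, dS or AdS asymptotics. No explicit solution is needed. We show that the photon potentials obey an exact equation in which the theory enters through a single $2\times2$ matrix. Under a positivity condition, which for spherical black holes follows from the absence of odd-parity ghost and gradient instabilities, we prove that there is exactly one light ring for each sense of rotation and that it is unstable. We give the ratio of its Lyapunov exponent to its transverse oscillation frequency in closed form. For spherical black holes we also classify all null geodesics, find the strong bending of light, and relate the Lyapunov exponent $\lambda$ exactly to the surface gravity $\kappa$. For the Babichev--Charmousis--Leh\'ebel black hole this gives the sharp bound $\lambda<\kappa$ for every value of the cosmological constant.
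\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Horndeski gravity \cite{Horndeski,KYY} is the most general four-dimensional theory of a metric and a scalar field with second-order field equations. It is the usual setting in which to ask how scalar hair would change the appearance of a black hole. Some of its static black holes are known in closed form \cite{Rinaldi,BCL}, while its rotating hairy solutions are mostly perturbative or numerical \cite{Delgado}. What a distant observer sees is largely governed by the circular null geodesics, or light rings, and by their Lyapunov exponents \cite{Cardoso}.

Carvajal, Gonz\'alez, Olivares, Papantonopoulos and V\'asquez \cite{Carvajal} obtained the null geodesics of the static solution of Ref.~\cite{BCL}, with flat, dS and AdS asymptotics. They found one unstable circular orbit and computed its Lyapunov exponent $\lambda$. They also recalled the chaos bound $\lambda\le\kappa$ \cite{MSS,HT}, without deciding whether it holds. Other Horndeski solutions have likewise been examined one at a time \cite{Badia,Targema}. The outcome is not always the same: Cveti\v{c}, Gibbons and Pope found Horndeski black holes with two photon spheres outside the horizon \cite{CGP}.

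There are also results that do not refer to a particular solution. Cunha and Herdeiro proved by a topological argument that a non-extremal, circular, asymptotically flat black hole has \emph{at least} one light ring for each sense of rotation \cite{CH}. To say more one needs field equations. In General Relativity (GR), Dolan and Shipley excluded generic stable light rings in vacuum \cite{DS}. Cunha, Berti and Herdeiro showed that the null energy condition makes every nondegenerate extremum of the photon potential a stable ring \cite{CBH}; see also \cite{Shipley}. In spherical symmetry, Gallo and M\"adler \cite{GM} and Igata \cite{Igata} expressed the Lyapunov exponent and the strong bending of light through the stress tensor at the photon sphere.

These results do not settle the Horndeski case, because the effective stress tensor of the scalar field contains the curvature and need not obey any energy condition. Paithankar and Kolekar \cite{PK} recently extended the stability analysis to a restricted Horndeski theory with $G_4=G_4(\phi)$. They left the full theory open, on account of terms such as $R_{\mu\alpha\nu\beta}\nabla^\alpha\phi\nabla^\beta\phi$ in its field equations.

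Our aim is to treat the full theory, including rotation. We derive an exact equation for the photon potentials, Eq.~(\ref{master}), valid for arbitrary $G_2,\dots,G_5$. It answers the question left open in Ref.~\cite{PK}. Under the positivity condition (\ref{S}), it also turns the lower bound of Ref.~\cite{CH} into an exact count, and it determines the instability of the rings through Eq.~(\ref{ratio}). The orbit types found in Ref.~\cite{Carvajal} for one solution then extend to every spherical Horndeski black hole obeying that condition. Finally, we obtain a criterion for the chaos bound and use it to prove the bound for the solution of Ref.~\cite{Carvajal}.

Section~\ref{sec:bh} reduces the action and states our hypotheses. Section~\ref{sec:null} gives the null geodesic structure, first with rotation and then in spherical symmetry. Section~\ref{sec:lyap} deals with the Lyapunov exponents and the chaos bound, and Section~\ref{sec:end} contains our conclusions.

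\section{Four-Dimensional Horndeski Black Holes}
\label{sec:bh}

We consider the action $S=\int d^4x\sqrt{-g}\,(L_2+L_3+L_4+L_5)$, where
\begin{align}
L_2&=G_2\,,\qquad L_3=-G_3\Box\phi\,,\qquad
L_4=G_4\mathcal R+G_{4,X}\left[(\Box\phi)^2-\tr\Phi^2\right],\nonumber\\
L_5&=G_5G_{\mu\nu}\Phi^{\mu\nu}-\tfrac16G_{5,X}\left[(\Box\phi)^3-3\Box\phi\,\tr\Phi^2+2\tr\Phi^3\right].
\end{align}
Here $\Phi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$ and $X=-\frac12(\partial\phi)^2$. The functions $G_i(\phi,X)$ are arbitrary, provided that they are smooth at the values taken by the solution. The cosmological constant is included in $G_2$. By vacuum we mean that there are no fields besides $g_{\mu\nu}$ and $\phi$.

A general stationary and axisymmetric metric can be written as
\begin{equation}
ds^2=g_{ij}(dy^i+a^i)(dy^j+a^j)+q_{AB}\,dx^Adx^B,\qquad
g_{ij}\,dy^idy^j=-N^2dt^2+R^2(d\varphi-\omega\,dt)^2,
\label{metric}
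\end{equation}
with $y^i=(t,\varphi)$, $x^A=(x,\theta)$ and $a^i=a^i_A\,dx^A$. All the functions, including $\phi$, depend only on $x^A$. We take the exterior of the black hole to be $\mathbb R\times(x_h,x_\infty)\times S^2$, with smooth fields, a regular axis, $N>0$, and $R>0$ off the axis.

In place of $(N,R,\omega)$ we use
\begin{equation}
\rho=NR\,,\qquad U_\pm=\frac NR\pm\omega\,,
\end{equation}
and we set $\Delta=U_++U_-$. Then $2\rho/\Delta=R^2$ and
\begin{equation}
g_{ij}\,dy^idy^j=\frac{2\rho}{\Delta}\,(d\varphi-U_+dt)(d\varphi+U_-dt)\,.
\label{factor}
\end{equation}
Up to a sign, $U_\pm$ are the photon potentials of Refs.~\cite{CBH,CH}.

\subsection{Reduced action}

Let $D_A$ and $\epsilon_{AB}$ be the covariant derivative and the area form of $q_{AB}$, and let $\phi_A=\partial_A\phi$. We define $w^i$ by $(da^i)_{AB}=w^i\epsilon_{AB}$, and write $w^2=g_{ij}w^iw^j$. The matrices $(K_A)^i{}_j=\frac12g^{il}\partial_Ag_{lj}$ split as $K_A=\frac12(\partial_A\ln\rho)\mathbf 1+\sigma_A$, with $\sigma_A$ traceless. From Eq.~(\ref{factor}),
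\begin{equation}
\Sigma_{AB}\equiv\tr(\sigma_A\sigma_B)=\frac{2}{\Delta^2}\,\partial_{(A}U_+\,\partial_{B)}U_-\,.
\end{equation}
We abbreviate $\Sigma=q^{AB}\Sigma_{AB}$ and $s=\Sigma_{AB}\phi^A\phi^B$.

We shall vary only $U_\pm$ and $a^i$. Accordingly, $\simeq$ denotes equality up to terms built from $\rho$, $q_{AB}$ and $\phi$ alone. In the frame $(\partial_i,\ \partial_A-a^i_A\partial_i)$ the standard Kaluza--Klein formulas read
\begin{equation}
R_{AB}={}^{(2)}\!R_{AB}-D_AD_B\ln\rho-\tr(K_AK_B)-\tfrac12w^2q_{AB}\,,\qquad
g^{ij}R_{ij}=-\rho^{-1}D^2\rho+\tfrac12w^2 ,
\end{equation}
so that
\begin{equation}
\mathcal R\simeq-\Sigma-\tfrac12w^2,\qquad
G_{AB}\simeq-\Sigma_{AB}+\left(\tfrac12\Sigma-\tfrac14w^2\right)q_{AB}\,.
\end{equation}
In the same frame the blocks of $\Phi$ are
\begin{equation}
P^i{}_j\equiv\Phi^i{}_j=\phi^A(K_A)^i{}_j\,,\qquad
Q_{AB}\equiv\Phi_{AB}=D_AD_B\phi\,,\qquad
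\Phi_{iA}=-\tfrac12w_i\,\epsilon_{AB}\phi^B .
\end{equation}
The quantities $X$, $\tr P$, $\tr Q$ and $\Box\phi=\tr P+\tr Q$ contain neither $U_\pm$ nor $a^i$. Hence $L_2\simeq L_3\simeq0$. Since the cube of a traceless $2\times2$ matrix is traceless, the other traces are
\begin{align}
\tr\Phi^2&\simeq s-Xw^2,\nonumber\\
\tr\Phi^3&\simeq\tfrac32s\tr P-\tfrac32X\left(P_{ij}w^iw^j+w^2\tr Q\right)-\tfrac34w^2Q_{AB}\phi^A\phi^B .
\end{align}
By the Bianchi identity, the first term of $L_5$ equals $-G^{AB}\phi_A\partial_BG_5$ plus a divergence, which we drop. Therefore
\begin{align}
L_4&\simeq-G_4\left(\Sigma+\tfrac12w^2\right)-G_{4,X}\left(s-Xw^2\right),\nonumber\\
L_5&\simeq\left[\Sigma^{AB}-\left(\tfrac12\Sigma-\tfrac14w^2\right)q^{AB}\right]\phi_A\partial_BG_5\nonumber\\
&\quad+G_{5,X}\left[\tfrac12s\tr Q-\tfrac12X\left(w^2\tr P-P_{ij}w^iw^j\right)+\tfrac14w^2Q_{AB}\phi^A\phi^B\right].
\end{align}
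Because $\partial_AG_5=G_{5,\phi}\phi_A-G_{5,X}Q_{AB}\phi^B$, the terms $w^2Q_{AB}\phi^A\phi^B$ cancel. The sum is
\begin{equation}
L_2+L_3+L_4+L_5\simeq-\frac{1}{\Delta^2}\,\cM^{AB}\partial_AU_+\partial_BU_--\frac14\,\cN_{ij}w^iw^j,
\label{reduced}
\end{equation}
where
\begin{align}
\cM^{AB}&=\left(2G_4+\phi^C\partial_CG_5\right)q^{AB}+\left(2G_{4,X}-G_{5,X}D^2\phi\right)\phi^A\phi^B-2\phi^{(A}D^{B)}G_5\,,\label{M}\\
\cN_{ij}&=2\left(G_4-2XG_{4,X}+XG_{5,\phi}\right)g_{ij}+2XG_{5,X}\left(g_{ij}\tr P-P_{ij}\right).
\end{align}
Note that $\cM^{AB}$ does not contain $U_\pm$.

Consider a variation that respects the symmetries and has compact support in $x^A$. It changes the Lagrangian by a term proportional to the field equations, plus the divergence of an invariant vector. So every solution is a stationary point of the integral of (\ref{reduced}) with the measure $\rho\sqrt q\,d^2x$.

\subsection{Circularity}

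In vacuum, the variation of $a^i$ shows that the two quantities
\begin{equation}
\cN_i{}^j\,c_j\,,\qquad\text{with}\quad c_j=\rho\,w_j\,,
\end{equation}
are constant. We evaluate them on the axis. Up to a sign, $c_j$ is the twist scalar ${*}(\xi_t\wedge\xi_\varphi\wedge d\xi_j)$ of the Killing one-forms, so it is smooth and vanishes there. The only unbounded component of $g^{jl}$ is $g^{\varphi\varphi}=O(R^{-2})$. In $P_i{}^j$ it multiplies $P_{i\varphi}=\Phi_{\mu\nu}\xi_i^\mu\xi_\varphi^\nu$, which is a smooth axisymmetric function vanishing on the axis, and hence is $O(R^2)$. Thus $\cN_i{}^j$ stays bounded, and both constants are zero.

If $\cN$ is invertible we conclude that $w^i=0$. The $a^i$ are then closed, and a shift of $y^i$ removes them. In other words, the metric is circular. This extends the circularity theorem of GR \cite{KT,Carter}. For solutions connected perturbatively to GR, circularity was shown in Ref.~\cite{Xie}. From now on $a^i=0$.

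\subsection{Equation for the photon potentials}

In this step we allow a circular metric to be sourced by minimally coupled matter as well, with $\delta S_m=\frac12\int d^4x\sqrt{-g}\,T^{\mu\nu}\delta g_{\mu\nu}$. The vectors $k_\pm=\partial_t\pm U_\pm\partial_\varphi$ are null, and $k_{+\mu}dx^\mu=\rho\,(d\varphi-U_+dt)$. By Eq.~(\ref{factor}), a variation of $U_-$ produces
\begin{equation}
\delta g_{\mu\nu}=-\frac{2}{\rho\Delta^2}\,k_{+\mu}k_{+\nu}\,\delta U_-\,.
\end{equation}
The corresponding Euler--Lagrange equation is
\begin{equation}
D_A\!\left(\frac{\rho}{\Delta^2}\cM^{AB}\partial_BU_+\right)+\frac{2\rho}{\Delta^3}\cM^{AB}\partial_AU_+\partial_BU_-=\frac{T_{\mu\nu}k_+^\mu k_+^\nu}{\Delta^2}\,.
\end{equation}
When the derivative of $\Delta^{-2}$ is expanded, the terms with $\partial U_-$ cancel. The reflection $\varphi\to-\varphi$ exchanges $U_+$ and $U_-$, so for both signs
\begin{equation}
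\boxed{\;D_A\!\left(\rho\,\cM^{AB}\partial_BU_\pm\right)-R^2\cM^{AB}\partial_AU_\pm\,\partial_BU_\pm=T_{\mu\nu}k_\pm^\mu k_\pm^\nu\;}
\label{master}
\end{equation}
In vacuum GR, $\cM^{AB}\propto q^{AB}$ and this is a real form of the Ernst equation \cite{Ernst,Geroch}. All the Horndeski couplings amount to replacing $q^{AB}$ by $\cM^{AB}$.

\subsection{Positivity and boundary conditions}

Our hypothesis on the solution is that
\begin{equation}
\cM\ \text{is positive definite and}\ \cN\ \text{is invertible in the exterior.}
\label{S}
\end{equation}
The condition on $\cN$ can be omitted if the metric is already known to be circular. The following cases show what (\ref{S}) means.

\begin{enumerate}
\item \emph{Spherical symmetry.} Take
\begin{equation}
ds^2=-N(l)^2dt^2+dl^2+r(l)^2(d\theta^2+\sin^2\theta\,d\varphi^2)\,,\qquad\phi=\phi(l)\,,
\label{sph}
\end{equation}
and let a prime denote $d/dl$. In orthonormal frames $\cM=\mathrm{diag}(\cH,\cF)$ and $\cN^i{}_j=\mathrm{diag}(\cH,\cG)$, with
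\begin{align}
\cF&=2\left(G_4-XG_{5,\phi}+XG_{5,X}\,\phi''\right),\nonumber\\
\cG&=2\left(G_4-2XG_{4,X}+XG_{5,\phi}+XG_{5,X}\,\phi'N'/N\right),\label{FGH}\\
\cH&=2\left(G_4-2XG_{4,X}+XG_{5,\phi}+XG_{5,X}\,\phi'r'/r\right).\nonumber
\end{align}
These are the functions that govern odd-parity perturbations \cite{KMS,MTT}. Such perturbations are free of ghost and gradient instabilities precisely when $\cF,\cG,\cH>0$, which implies (\ref{S}). Their radial and angular speeds are given by $c_r^2=\cG/\cF$ and $c_\Omega^2=\cG/\cH$.

\item \emph{Theories with $G_{5,X}=0$.} For any rotation, $\cM$ has the eigenvalues $\cH=2(G_4-2XG_{4,X}+XG_{5,\phi})$ and $\cF=2(G_4-XG_{5,\phi})$, and $\cN_{ij}=\cH g_{ij}$. So (\ref{S}) is a pair of algebraic inequalities. For $G_4=G_4(\phi)$ and $G_5=0$ it reduces to $G_4>0$, and $\cM$ reduces, up to normalization, to the tensor that appears in Ref.~\cite{PK}.

\item \emph{The theory of Refs.~\cite{BCL,Carvajal}.} Here $G_2=\eta X-\Lambda$, $G_4=\frac12+\beta\sqrt{-X}$ and $G_3=G_5=0$, with $\eta,\beta>0$. Then $\cH=1$ and $\cF=1+2\beta\sqrt{-X}$. Thus (\ref{S}) holds for \emph{every} solution with $X\neq0$, rotating or not. The static solution has $\sqrt{-X}=\beta/(\eta r^2)$ and, with $\gamma^2=\beta^2/\eta$,
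\begin{equation}
N^2=r'^2=1-\frac{2M}{r}-\frac{\gamma^2}{r^2}-\frac{\Lambda}{3}r^2,\qquad \cF=1+\frac{2\gamma^2}{r^2}\,.
\label{bcl}
\end{equation}
This solution has an even-parity instability near the horizon \cite{MTT}, so (\ref{S}) asks for less than full linear stability.
\end{enumerate}

For the boundary conditions, we define $z=N\sin\theta/R$, which is smooth and positive up to the axis. Then
\begin{equation}
U_\pm=\frac{z}{\sin\theta}\pm\omega\,.
\label{Uz}
\end{equation}
We assume that there are $x_1<x_2$ such that, for all $\theta$,
\begin{equation}
\partial_xz>|\partial_x\omega|\quad\text{for }x\le x_1\,,\qquad\quad
\partial_xz<-|\partial_x\omega|\quad\text{for }x\ge x_2\,.
\label{B}
\end{equation}
The first inequality holds near a non-extremal Killing horizon. Indeed, if $x$ is the proper distance to it, then $N=\kappa x+O(x^3)$, while $\omega$ and $R/\sin\theta$ differ from their horizon values by $O(x^2)$ \cite{MMV}. The second inequality holds in each of the three usual cases, where the expansions are understood to be differentiable and uniform in $\theta$.

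\begin{itemize}
\item Asymptotically flat: $z=1/x+o(1/x)$ and $\omega=o(1/x)$.
\item AdS: $z^2=1/\ell^2+1/x^2+o(1/x^2)$ and $\omega=o(1/x^2)$.
\item dS: the exterior ends at a non-extremal cosmological horizon, where the horizon expansion applies with the direction of $x$ reversed.
\end{itemize}

\section{Null Geodesic Structure}
\label{sec:null}

A photon has conserved energy $E$ and angular momentum $L$. Solving the null condition for $E$ gives the Hamiltonian that generates its motion in the time $t$,
\begin{equation}
E=\omega L+N\sqrt{\frac{L^2}{R^2}+q^{AB}p_Ap_B}\,.
\end{equation}
For $L\ne0$ we call the sign of $L$ the sense of rotation, and we write $U$ for the corresponding potential $U_\pm$. Then
\begin{equation}
E=|L|\,U+\frac{\rho}{2|L|}\,q^{AB}p_Ap_B+O(p^4)\,.
\label{ham}
\end{equation}
The photon is confined to the allowed region $U\le E/|L|$. The light rings are the critical points of $U$, and a strict minimum is a stable ring.

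At a light ring, Eq.~(\ref{master}) becomes
\begin{equation}
\cM^{AB}\cT_{AB}=T_{\mu\nu}k^\mu k^\nu,\qquad \cT_{AB}\equiv\rho\,D_AD_BU\,.
\label{trace}
\end{equation}
This is the relation sought in Ref.~\cite{PK} for the full theory. If $\cM$ is positive definite and the matter obeys the null energy condition, then $\cT$ cannot be negative definite. Every nondegenerate extremum of $U$ is therefore a stable ring, as in GR \cite{CBH}.

In the rest of the paper we consider vacuum black holes that satisfy (\ref{S}) and (\ref{B}), unless we say otherwise.

\subsection{Light rings}

We first find the form of $U$ near a critical point $p$, without assuming that it is nondegenerate. The local argument is classical \cite{HW}. We regard one factor $\partial_AU$ in the quadratic term of Eq.~(\ref{master}) as a known coefficient. Then $u=U-U(p)$ solves a linear elliptic equation with smooth coefficients,
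\begin{equation}
\cM^{AB}\partial_A\partial_Bu+B^A\partial_Au=0\,.
\label{lin}
\end{equation}
On a connected domain, a solution of such an equation that vanishes to infinite order at one point vanishes identically \cite{Aronszajn}. This is not the case here, because $U$ diverges at the axis. So the Taylor series of $u$ at $p$ starts with a nonzero homogeneous polynomial $u_m$ of degree $m\ge2$.

The lowest order of Eq.~(\ref{lin}) is $\cM^{AB}(p)\,\partial_A\partial_Bu_m=0$. Choose linear coordinates $(\zeta_1,\zeta_2)$ centered at $p$ in which $\cM^{AB}(p)=\delta^{AB}$, and let $\zeta=\zeta_1+i\zeta_2$. Then $u_m$ is harmonic, so $u_m=\mathrm{Re}(C\zeta^m)$ with $C\neq0$, and
\begin{equation}
\partial_1u-i\,\partial_2u=mC\zeta^{m-1}+O(|\zeta|^m)\,.
\end{equation}
Hence every critical point is isolated, and the gradient of $U$ has index $1-m\le-1$ there.

Next we compute the sum of the indices, following Ref.~\cite{CH}. By Eqs.~(\ref{Uz}) and (\ref{B}), $\partial_xU>0$ for $x\le x_1$ and $\partial_xU<0$ for $x\ge x_2$. In the strip $x_1\le x\le x_2$ we have, uniformly,
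\begin{equation}
\sin^2\theta\,\partial_\theta U=-z\cos\theta+O(\sin\theta)\,.
\end{equation}
Thus, for a small $\delta$, $\partial_\theta U<0$ when $\theta\le\delta$ and $\partial_\theta U>0$ when $\theta\ge\pi-\delta$. All the critical points lie inside the rectangle $[x_1,x_2]\times[\delta,\pi-\delta]$, and so there are finitely many.

On each side of the rectangle, the normal component of $(\partial_xU,\partial_\theta U)$ has the same sign as that of the field $\left(\frac{x_1+x_2}{2}-x,\ \theta-\frac\pi2\right)$. The linear interpolation between the two fields has no zero on the boundary, so both have winding number $-1$. Therefore
\begin{equation}
\sum_p\,(1-m_p)=-1\,.
\end{equation}
Each term is at most $-1$. Hence there is a single term, and it has $m=2$. We have proved our main result:

\begin{quote}
\emph{In any Horndeski theory, a stationary and axisymmetric vacuum black hole that satisfies (\ref{S}) and (\ref{B}) has exactly one light ring for each sense of rotation. This ring is a nondegenerate saddle point of the photon potential, and so it is unstable.}
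\end{quote}

It also follows that photons cannot be trapped in a potential well. If an allowed region had a compact component, $U$ would attain a minimum on it. This is impossible, since a curve of decreasing $U$ leaves every regular point and every saddle point.

We did not assume symmetry under $\theta\to\pi-\theta$. When that symmetry is present, uniqueness places the ring on the equator. Along the equator $U$ then increases up to the ring and decreases beyond it, so the unstable direction is the radial one.

\subsection{Capture zone}

Let $U_u$ be the value of $U$ at the ring. Consider the paths that cross the strip $x_1\le x\le x_2$, and let $c$ be the infimum, over these paths, of the maximum of $U$ on the path. We show that $c=U_u$ by a mountain-pass argument.

The sublevel sets of $U$ in the strip are compact, so $c$ is finite. Suppose that $c\ne U_u$. Then there are $\varepsilon,\mu>0$ such that the coordinate gradient obeys $|\nabla U|\ge\mu$ at all points of the strip with $|U-c|\le\varepsilon$.

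Take a crossing path on which $U\le c+\varepsilon$. Let it flow along $-\chi(x)\nabla U$ for a time $3\varepsilon/\mu^2$, where the cutoff $\chi\ge0$ equals one on the strip and vanishes near $x_h$ and $x_\infty$. By (\ref{B}), the ends of the path move out of the strip, and no point that leaves the strip returns. The deformed path therefore contains a crossing made of points that stayed in the strip throughout. On this crossing $U\le c-\varepsilon$, which contradicts the definition of $c$.

Hence a photon with $L\neq0$ that comes from the outer region can reach the horizon only if
\begin{equation}
E\ge|L|\,U_u\,.
\end{equation}
With equatorial symmetry this threshold is sharp, since an ingoing equatorial photon with $E>|L|U_u$ has no turning point.

\subsection{Spherical black holes}

For the metric (\ref{sph}) we have $z=N/r$, $\omega=0$, $\rho=Nr\sin\theta$ and $\sqrt q=r$. Since $R^2=\rho/U$, Eq.~(\ref{master}) reads $D_A(\rho\,\cM^{AB}\partial_B\ln U)=0$, that is,
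\begin{equation}
W'=-\cF N\,,\qquad W\equiv\cH\,r^3z'\,.
\label{W}
\end{equation}
The effective potential is $V_{\rm eff}=L^2z^2$, and the radial equation is $N^2\dot l^{\,2}=E^2-V_{\rm eff}$, where the dot is an affine derivative.

\subsubsection{Angular motion}

By Eq.~(\ref{W}), $W$ is strictly decreasing, and by (\ref{B}) it changes sign. So $z$ grows from zero at the horizon to a single maximum $z_u\equiv1/b_u$ at the photon sphere $l=l_u$. It then decreases to a limit $z_\infty$, which is $0$ in the flat and dS cases and $1/\ell$ in the AdS case. At the photon sphere Eq.~(\ref{W}) gives
\begin{equation}
z''_u=-\frac{n_u^2\,z_u}{r_u^2}\,,\qquad n\equiv\sqrt{\frac{\cF}{\cH}}\,.
\label{zpp}
\end{equation}
In terms of the impact parameter $b=|L|/E$, the null geodesics are therefore the following.

\begin{itemize}
\item[(i)] \emph{Capture zone}, $0\le b<b_u$. There is no turning point.
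\item[(ii)] \emph{Critical trajectories}, $b=b_u$. The photon lies on the photon sphere, or is asymptotic to it from one side.
\item[(iii)] \emph{Deflection zone}, $b_u<b<1/z_\infty$. There are exactly two turning points. The outer one belongs to a deflected orbit (first kind). The inner one belongs to an orbit that ends at the horizon (second kind).
\item[(iv)] \emph{AdS only}, $b\ge\ell$. There is one turning point, and the orbit is of the second kind.
\end{itemize}

This is the pattern found in Ref.~\cite{Carvajal} for the solution (\ref{bcl}). In that case $W=3M-r+2\gamma^2/r$, which satisfies Eq.~(\ref{W}) and vanishes at $r_u=\frac12\big(3M+\sqrt{9M^2+8\gamma^2}\big)$.

The positivity hypothesis cannot be dropped. Equation~(\ref{W}) holds without it, and it shows that $\int\cF N\,dl=0$ between any two photon spheres. So the black holes with two photon spheres of Ref.~\cite{CGP} must violate the odd-parity stability conditions.

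In fact, without the hypothesis \emph{every} metric (\ref{sph}) solves some Horndeski theory. Take $\phi=l$, $G_2=\eta(\phi)X-V(\phi)$, $G_4=\frac12+\beta(\phi)\sqrt{-X}$ and $G_3=G_5=0$, so that $\cH=1$ and $\cF=1+\sqrt2\,\beta$. The function $\beta$ can be chosen to solve Eq.~(\ref{W}), which is the difference of the mixed $tt$ and $\theta\theta$ equations. The functions $\eta$ and $V$ enter the metric equations only through $G_2g_{\mu\nu}+\eta\,\partial_\mu\phi\,\partial_\nu\phi$, so they can be chosen to solve the $\theta\theta$ and $ll$ equations. The scalar equation then follows from the Bianchi identity.

\subsubsection{Bending of light}

On a deflected orbit, $|d\varphi/dl|=z\big/\big(r\sqrt{b^{-2}-z^2}\big)$. By Eq.~(\ref{zpp}), $Y=\sqrt{1-z^2/z_u^2}$ is a smooth coordinate on $l\ge l_u$, with $Y'(l_u)=n_u/r_u$. The turning point is at $Y_d=\sqrt{1-b_u^2/b^2}$. A photon that starts and ends at a fixed $Y_0$ sweeps the angle
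\begin{equation}
\hat\varphi=2\int_{Y_d}^{Y_0}\frac{h(Y)\,dY}{\sqrt{Y^2-Y_d^2}}\,,\qquad h=\frac{z}{z_u\,r\,Y'}\,,\qquad h(0)=\frac1{n_u}\,.
\end{equation}
The constant $h(0)$ contributes $2h(0)\cosh^{-1}(Y_0/Y_d)$. The remainder $h-h(0)$ is $Y$ times a smooth function, so its contribution has a finite limit as $Y_d\to0$. Thus
\begin{equation}
\hat\varphi=-\frac{1}{n_u}\ln\left(\frac{b}{b_u}-1\right)+\text{const}+o(1)\,.
\label{bend}
\end{equation}
The logarithmic form is standard \cite{Bozza}. The new information is its coefficient, $\sqrt{\cH/\cF}$ at the photon sphere, in every Horndeski theory. For a minimally coupled scalar it equals one, in agreement with Ref.~\cite{Igata}.

By Eq.~(\ref{bend}), each additional half orbit reduces $b-b_u$ asymptotically by the factor $e^{-\pi n_u}$. For the solution (\ref{bcl}), $n_u^2=1+2\gamma^2/r_u^2$ and $3M=r_u(2-n_u^2)$. This factor therefore measures the coupling independently of $\Lambda$:
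\begin{equation}
\frac{\gamma^2}{M^2}=\frac{9\,(n_u^2-1)}{2\,(2-n_u^2)^2}\,.
\end{equation}

\section{Lyapunov Exponents}
\label{sec:lyap}

\subsection{Instability of the light rings}

Linearizing the Hamilton equations of (\ref{ham}) around a light ring gives
\begin{equation}
\frac{d^2\,\delta x^A}{dt^2}=-\cT^A{}_B\,\delta x^B .
\end{equation}
Since the ring is a nondegenerate saddle, $\cT$ has orthonormal eigenvectors $e_1$ and $e_2$ with eigenvalues $-\lambda^2<0$ and $\nu^2>0$. Here $\lambda$ is the Lyapunov exponent, and $\nu$ is the frequency of the oscillations along $e_2$. In vacuum, Eq.~(\ref{trace}) then yields
\begin{equation}
\boxed{\;\frac{\lambda^2}{\nu^2}=\frac{\cM(e_2,e_2)}{\cM(e_1,e_1)}\;}
\label{ratio}
\end{equation}
for both senses of rotation and for any angular momentum of the black hole.

If the metric and $\phi$ are symmetric about the equator, then $e_1$ is radial and $\phi^A$ is parallel to it. Equation~(\ref{M}) gives
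\begin{equation}
\frac{\lambda^2}{\nu^2}=\frac{G_4-XG_{5,\phi}+XG_{5,X}\,\Phi(e_1,e_1)}{G_4-2XG_{4,X}+XG_{5,\phi}+XG_{5,X}\,\Phi(e_2,e_2)}\,,
\end{equation}
evaluated at the ring. Neither $G_2$ nor $G_3$ appears explicitly. We note three consequences.

\begin{itemize}
\item If $G_4=G_4(\phi)$ and $G_5=0$, then $\lambda=\nu$, as in the Kerr metric, however large the hair is.

\item In the theory of Refs.~\cite{BCL,Carvajal}, any equatorially symmetric rotating black hole with $X\ne0$ has $\lambda^2/\nu^2=1+2\beta\sqrt{-X}>1$ on both rings.

\item In spherical symmetry $\nu=1/b_u$, and so
\begin{equation}
\lambda\,b_u=n_u=\left.\frac{c_\Omega}{c_r}\right|_{l_u}.
\label{speeds}
\end{equation}
The instability of \emph{photon} orbits thus measures the anisotropy of the speed of odd-parity \emph{gravitational} waves.
\end{itemize}

Equations~(\ref{bend}) and (\ref{speeds}) agree with the known link between strong lensing and $\lambda$ \cite{SYG}. The bound $\lambda b_u\le1$, proved in GR under the dominant energy condition \cite{GM}, holds here if and only if $\cF\le\cH$ at the photon sphere. The solution (\ref{bcl}) exceeds it for every $\gamma\neq0$.

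\subsection{The chaos bound}

Consider a spherical black hole for which $\cA\equiv\cH r^2$ has a finite positive limit $\cA_h$ at the horizon. There $z'=\kappa/r_h$, so $W=\kappa\cA_h$. Multiplying Eq.~(\ref{W}) by $2W$ gives
\begin{equation}
(W^2)'=-n^2\cA^2\,(z^2)'\,.
\end{equation}
We integrate from the horizon to the photon sphere, where $W=0$. On this interval $z$ is increasing and can serve as the variable. Using $\lambda=n_uz_u$, we obtain the exact relation
\begin{equation}
\frac{\kappa^2}{\lambda^2}=\frac{1}{z_u^2}\int_0^{z_u^2}\left(\frac{n\,\cA}{n_u\,\cA_h}\right)^2d(z^2)\,.
\end{equation}
Its right-hand side is an average, and therefore:

\begin{quote}
\emph{If $n\cA\ge n_u\cA_h$ between the horizon and the photon sphere, then $\lambda\le\kappa$. The bound is strict if $n\cA>n_u\cA_h$ somewhere in that interval.}
\end{quote}

No energy condition is involved. For constant $G_4$ and $G_5=0$, with arbitrary $G_2$ and $G_3$, it is enough that $r\ge r_h$ outside the horizon.

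For the solution (\ref{bcl}), $\cA=r^2$ increases outwards, and $n^2=1+2\gamma^2/r^2\ge n_u^2$ for $r\le r_u$. Hence $\lambda<\kappa$ for all $M>0$, $\gamma$ and $\Lambda$ that give a black hole. This contrasts with the Reissner--Nordstr\"om black hole, which violates the bound near extremality \cite{GM}.

To see that the bound is sharp, let $v=r_u/r_h>1$ and $\hat\gamma=\gamma^2/r_u^2$. We eliminate $M$ through $3M=r_u(1-2\hat\gamma)$, and $\Lambda$ through $z(r_h)=0$. This gives
\begin{equation}
\kappa r_u=v(v-1)(1+2\hat\gamma v)\,,\qquad
3z_u^2r_u^2=(v-1)^2\left[2v+1+\hat\gamma(3v^2+2v+1)\right],
\end{equation}
and so
\begin{equation}
\frac{\lambda^2}{\kappa^2}=\frac{(1+2\hat\gamma)\left[2v+1+\hat\gamma(3v^2+2v+1)\right]}{3v^2\,(1+2\hat\gamma v)^2}\,.
\end{equation}
The square bracket divided by $v^2$ decreases with $v$, and $1+2\hat\gamma v$ does not decrease. The ratio therefore falls strictly, from $1$ at $v=1$ to $0$ as $v\to\infty$.

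Now fix $M$ and $\gamma$, and with them $r_u$ and $\hat\gamma$. The horizon is determined by $\Lambda/3=r_h^{-2}-2Mr_h^{-3}-\gamma^2r_h^{-4}$, whose right-hand side increases from $-\infty$ on $0<r_h<r_u$. Thus $\lambda/\kappa$ is a strictly increasing function of $\Lambda$. It tends to $0$ as $\Lambda\to-\infty$, and to $1$ in the Nariai limit, where the event and cosmological horizons meet.

\section{Concluding Comments}
\label{sec:end}

We have shown that the photon potentials of circular, stationary and axisymmetric Horndeski solutions obey Eq.~(\ref{master}), for arbitrary coupling functions. In vacuum, circularity itself follows from the field equations when $\cN$ is invertible. When $\cM$ is also positive definite, a black hole with flat, dS or AdS asymptotics has exactly one light ring for each sense of rotation. That ring is unstable, it sets the capture threshold, and its Lyapunov exponent satisfies Eq.~(\ref{ratio}).

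In spherical symmetry our hypothesis follows from the odd-parity stability conditions. The orbit types of Ref.~\cite{Carvajal} are then the only ones possible, and a second photon sphere signals that those conditions fail. The Lyapunov exponent and the strong bending of light are both controlled by $\cF/\cH$. For the black hole of Ref.~\cite{Carvajal} the chaos bound holds throughout the parameter space, and it is approached in the Nariai limit.

Our results do not cover extremal horizons, or scalar fields with a linear time dependence \cite{BC}. We have not revisited the solar system constraints of Ref.~\cite{Carvajal}. For rotating black holes we have not classified the non-planar bound photon orbits, and we have not shown that (\ref{S}) is necessary for linear stability. It would be interesting to decide the last point from the characteristics of the perturbation equations.

\end{document}
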